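\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\numberwithin{equation}{section}

\begin{document}

\title{The binomial theorem and the exponents of Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cohen, Mikhailov and Wu that the $p^{r+1}$-th power map of $\Omega P^{2n+1}(p^r)$ becomes null homotopic after projection to the atomic factor $T^{2n+1}\{p^r\}$. One application of the binomial theorem in homology takes the place of their commutator calculations. The proof works for $p>3$, $n>1$ and all $r\geq1$, so it also covers the case $r=1$.
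\end{abstract}

\maketitle

\section{Introduction}

This article is about the power maps on the loop space of the Moore space $P^{m}(p^r)=S^{m-1}\cup_{p^r}e^m$. For an odd prime $p$ and $n>1$, Cohen, Moore and Neisendorfer \cite{CMN,CMN3} constructed a decomposition
$$
\Omega P^{2n+1}(p^r)\simeq T^{2n+1}\{p^r\}\times\Omega P(n,p^r),
$$
in which $P(n,p^r)$ is a wedge of mod $p^r$ Moore spaces and $T^{2n+1}\{p^r\}$ is the atomic factor carrying the bottom cell. Neisendorfer \cite{N87} showed that $\Omega T^{2n+1}\{p^r\}$ has exponent $p^{r+1}$. Before looping, no $p$-power map of $\Omega P^{2n+1}(p^r)$ is null homotopic \cite[Theorem 3.10]{CMN3}. One may still ask whether some power map is killed by the projection to the atomic factor. The answer is the following theorem, due to Cohen, Mikhailov and Wu \cite[Theorem 1.1]{CMW} for $r>1$.

\begin{theorem}\label{main}
Let $p>3$, $n>1$ and $r\geq1$. The projection $\partial$ to the atomic factor can be chosen so that the composite
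$$
\Omega P^{2n+1}(p^r)\xrightarrow{\ p^{r+1}\ }\Omega P^{2n+1}(p^r)\xrightarrow{\ \partial\ }T^{2n+1}\{p^r\}
$$
is null homotopic.
\end{theorem}

We recall how the Cohen groups \cite{Cohen} enter. Put $X=P^{2n}(p^r)$, and let $E\colon X\to\Omega\Sigma X$ be the inclusion. Composing $E$ with the coordinate projections gives classes $x_1,\ldots,x_m$ in the group $[X^{\times m},\Omega\Sigma X]$. The subgroup $K_m$ that they generate is a quotient of the Cohen group of rank $m$. The power map restricts on $X^{\times m}$ to the element $(x_1\cdots x_m)^{p^{r+1}}$, and the problem is to lift this element to $\Omega P(n,p^r)$. In \cite{CMW} its position in the derived series is estimated by expanding Engel brackets and counting permutations with monotone blocks.

Our argument expands no commutators. The mod $p^r$ homology of $\Omega\Sigma X$ is a tensor algebra on an odd class $u$ and an even class $v$. Let $I$ be the ideal generated by $u$. We prove two statements.
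\begin{enumerate}
\item[1)] The $p^{r+1}$-th power map is trivial in homology modulo $I^3$. This follows from the binomial theorem.
\item[2)] An element of $K_m$ that is trivial in homology modulo $I^3$ lifts to $\Omega P(n,p^r)$. The reason is that the Lie elements missed by $P(n,p^r)$ contain the letter $u$ at most twice.
\end{enumerate}

Several ingredients come from earlier work. The plan of lifting $(x_1\cdots x_m)^{p^{r+1}}$, and of testing Samelson products on Moore space summands by the Hurewicz map, is that of \cite{CMW}. The vanishing of commutators with a repeated letter is due to Cohen \cite{Cohen}. Convolution products are a standard tool for the Cohen groups \cite{SW,GW}. What is added here is the passage to the quotient by $I^3$, together with statements 1) and 2). We use no result of \cite{CMW}. The geometric input, as there, consists of the James splitting, the basic properties of mod $p^r$ Samelson products and the construction of $P(n,p^r)$.

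Section~\ref{sec2} proves 1). Section~\ref{sec3} reduces 2) to a statement about smash powers of $X$. In Section~\ref{sec4} we prove that statement and deduce Theorem~\ref{main}, which appears there as Theorem~\ref{thm4}.

\section{Combinatorics of the power maps}\label{sec2}

From now on $p>3$, $n>1$ and $r\geq1$. We write $R=\Z/p^r$, $P^m=P^m(p^r)$ and $X=P^{2n}$. Homology is taken with coefficients in $R$, and $\beta$ is the Bockstein. The module $\tilde H_*(X)$ is free on $v$ and $u=\beta v$, of degrees $2n$ and $2n-1$. By the Bott--Samelson theorem,
$$
A=H_*(\Omega\Sigma X)
$$
is the tensor algebra over $R$ on $u$ and $v$. These classes are primitive because $X$ is a suspension. The \emph{weight} of a monomial is the number of times that $u$ occurs in it. If $I$ is the two-sided ideal generated by $u$, then $I^3$ is spanned by the monomials of weight at least $3$.

Let $Z$ be a connected space with $R$-free homology. The degree-preserving linear maps $H_*(Z)\to A$ form an $R$-algebra under the convolution product $*$, whose unit $\mathbf 1$ is induced by the constant map. For $f,g\in[Z,\Omega\Sigma X]$ we have $(fg)_*=f_* * g_*$. Call $f$ \emph{negligible} if
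$$
f_*(\tilde H_*(Z))\subseteq I^3.
$$
The negligible classes form a subgroup, namely the kernel of the homomorphism from $[Z,\Omega\Sigma X]$ to the units of the convolution algebra $\Hom(H_*(Z),A/I^3)$. A negligible map stays negligible after precomposition with any map.

\begin{prop}\label{power}
The power map $p^{r+1}\colon\Omega\Sigma X\to\Omega\Sigma X$ is negligible.
\end{prop}

\begin{proof}
The $p$-th power map induces the convolution power $\id^{*p}\colon A\to A$. This map preserves weight, since the product and coproduct do. It sends $v^m$ to $p^mv^m$, since $v$ is primitive of even degree. So $z=\id^{*p}-\mathbf 1$ takes values in the ideal $pA+I$, and
\begin{equation}\label{zj}
z^{*j}(A)\subseteq(pA+I)^j\subseteq p^{j-2}A+I^3\qquad\text{for } j\geq2.
\end{equation}
The $p^{r+1}$-th power map induces
$$
(\mathbf 1+z)^{*p^r}=\mathbf 1+\sum_{j=1}^{p^r}\binom{p^r}{j}z^{*j}.
$$
Let $p^s$ be the largest power of $p$ dividing $j$. Then $p^{r-s}$ divides $\binom{p^r}{j}=\frac{p^r}{j}\binom{p^r-1}{j-1}$. If $s=0$, the $j$-th term is zero. If $s\geq1$, then $j-2\geq p^s-2\geq s$, so by (\ref{zj}) the $j$-th term takes values in $p^rA+I^3=I^3$.
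\end{proof}

\section{Negligible elements of the Cohen groups}\label{sec3}

We write $[a,b]=aba^{-1}b^{-1}$, and longer brackets are left-normalized. Let $S_k\colon X^{\wedge k}\to\Omega\Sigma X$ be the $k$-fold Samelson product of $E$ with itself, with $S_1=E$. By a \emph{Lie map} we mean an element of the subgroup of $[X^{\wedge k},\Omega\Sigma X]$ generated by the classes $S_k\circ\sigma$, where $\sigma$ permutes the smash factors. For a nonempty subset $D\subseteq\{1,\ldots,m\}$, let $q_D\colon X^{\times m}\to X^{\wedge|D|}$ be the projection to the smash product of the coordinates in $D$.

\begin{lemma}\label{cohen}
Every negligible element of $K_m$ is a product of elements $f\circ q_D$ in which $f$ is a negligible Lie map.
\end{lemma}

\begin{proof}
The commutator $[x_{i_1},\ldots,x_{i_k}]$ is represented by the map
$$
(t_1,\ldots,t_m)\longmapsto S_k(t_{i_1}\wedge\cdots\wedge t_{i_k}).
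$$
It is trivial if an index is repeated, because the reduced diagonal $X\to X\wedge X$ is null homotopic. Hence the $k$-th term $\gamma_k$ of the lower central series of $K_m$ is normally generated by those commutators of length $k$ that have distinct indices. In particular $\gamma_{m+1}=1$. We prove the assertion for negligible $g\in\gamma_k$ by descending induction on $k$.

The abelian group $\gamma_k/\gamma_{k+1}$ is generated by the same commutators. Sorting them by their index sets, we can write
$$
g=\Bigl(\prod_{|D|=k}g_D\Bigr)g',\qquad g'\in\gamma_{k+1},
$$
where $g_D$ is a product of commutators of length $k$ with index set $D$ and of their inverses. Thus $g_D=f_D\circ q_D$ for a Lie map $f_D$.

Let $e_D\colon X^{\times m}\to X^{\times m}$ replace the coordinates outside $D$ by the basepoint. Precomposition with $e_D$ is a homomorphism that fixes $x_i$ for $i\in D$ and kills the other $x_i$. So it fixes $g_D$, and it kills $\gamma_{k+1}$ and every $g_{D'}$ with $D'\neq D$. Therefore $g_D=g\circ e_D$ is negligible. Since $q_D$ is onto in homology, $f_D$ is negligible too. Finally $g'$ is negligible, because $g$ and all the $g_D$ are, and the induction hypothesis applies to it.
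\end{proof}

\section{Application to the Moore spaces}\label{sec4}

We first state the classical facts that are needed.

\medskip
\noindent\textbf{Samelson products} (\cite{N80}, \cite[Chapter 6]{N10}). For $a,b\geq3$ there is a coproduct $P^{a+b}\to P^a\wedge P^b$ that sends the top homology generator to the product of the top generators. As $p>3$, these coproducts are coassociative up to homotopy, and cocommutative up to homotopy and the sign $(-1)^{ab}$. Composing them with Samelson products makes the groups $\pi_a(\Omega Y;R)=[P^a,\Omega Y]$, $a\geq3$, into a graded Lie algebra over $R$, naturally in $Y$. The Bockstein $\beta$ is a derivation, and the Hurewicz map $h$ preserves brackets.

Let $L$ be the free graded Lie algebra over $R$ on $u$ and $v$, with the derivation $d$ given by $dv=u$ and $du=0$. It embeds in its enveloping algebra $A$ \cite[Chapter 8]{N10}. Let
$$
\phi\colon L\longrightarrow\pi_*(\Omega\Sigma X;R)
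$$
be the Lie homomorphism with $\phi(v)=E$ and $\phi(u)=\beta E$. Then $\phi d=\beta\phi$, and $h\phi$ is the inclusion $L\subseteq A$. For $k\geq1$, put
$$
\tau_k=\ad^{p^k-1}(v)(u),\qquad
\sigma_k=\frac12\sum_{j=1}^{p^k-1}\frac1p\binom{p^k}{j}\bigl[\ad^{j-1}(v)(u),\ad^{p^k-j-1}(v)(u)\bigr].
$$
These elements have weights $1$ and $2$ respectively.

\medskip
\noindent\textbf{The Cohen--Moore--Neisendorfer fibration} (\cite{CMN,CMN3}; see also \cite[Chapter 11]{N10}). There are elements $y_\alpha\in L$, each homogeneous in degree and in bracket length, with the following properties.
\begin{enumerate}
\item[(a)] Let $M\subseteq L$ be the Lie subalgebra generated by all the $y_\alpha$ and $dy_\alpha$. Then $u$, $v$ and the $\tau_k$, $\sigma_k$ with $k\geq1$ give a basis of the $\Z/p$-vector space $L/(M+pL)$.
\item[(b)] Let $P(n,p^r)=\bigvee_\alpha P^{|y_\alpha|+1}$, and let $\pi\colon P(n,p^r)\to\Sigma X$ be adjoint to $\phi(y_\alpha)$ on the summand indexed by $\alpha$. The homotopy fibre of $\pi$ is $T^{2n+1}\{p^r\}$, and in the fibre sequence
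\begin{equation}\label{fib}
\Omega P(n,p^r)\xrightarrow{\ \Omega\pi\ }\Omega\Sigma X\xrightarrow{\ \partial\ }T^{2n+1}\{p^r\}
\end{equation}
the connecting map $\partial$ has a right homotopy inverse.
\end{enumerate}
This fibration is the source of the decomposition in the introduction. Its construction takes place modulo $p$: starting from $[L,L]$, one passes for $k=1,2,\ldots$ to the kernel of a projection onto the span of $\tau_k$ and $\sigma_k$, and then chooses free generators $y_\alpha,dy_\alpha$ for the intersection of these kernels. Since $d$, $\tau_k$ and $\sigma_k$ are homogeneous in bracket length, the projections, the generators and their lifts to $L$ can all be taken homogeneous. We fix such a choice, and this fixes $\partial$.

\begin{theorem}\label{thm4}
For $p>3$, $n>1$ and $r\geq1$, the connecting map in {\rm(\ref{fib})} satisfies $\partial\circ p^{r+1}\simeq\ast$.
\end{theorem}

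Say that a map into $\Omega\Sigma X$ \emph{lifts} if it factors through $\Omega\pi$ up to homotopy. The classes that lift form a subgroup of $[Z,\Omega\Sigma X]$ for every $Z$, because $\Omega\pi$ is a loop map.

\begin{lemma}\label{lift}
Every negligible Lie map $f\colon X^{\wedge k}\to\Omega\Sigma X$ lifts.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{weight3}
\phi(\ell)\text{ lifts for every }\ell\in L\cap I^3.
\end{equation}
Degree and bracket length determine weight, so $L/M$ is graded by weight. Let $C$ be its part of weight at least $3$. The basis elements in (a) have weight at most $2$, so $C=pC$, and hence $C=p^rC=0$. Thus $L\cap I^3\subseteq M$. The classes in $\pi_*(\Omega\Sigma X;R)$ that lift form a Lie subalgebra closed under $\beta$. By (b) it contains every $\phi(y_\alpha)$, so it contains $\phi(M)$. This proves (\ref{weight3}).

Next we split $X^{\wedge k}$. Let $\iota_v\colon P^{2n}\to X$ be the identity, and let $\iota_u=\beta\iota_v\colon P^{2n-1}\to X$. For a word $w=w_1\cdots w_k$ in the letters $u$ and $v$, the iterated coproduct gives a map
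$$
\iota_w\colon P^{|w|}\longrightarrow P^{|w_1|}\wedge\cdots\wedge P^{|w_k|}\xrightarrow{\ \iota_{w_1}\wedge\cdots\wedge\iota_{w_k}\ }X^{\wedge k}.
$$
It sends the two generators of $\tilde H_*(P^{|w|})$ to $w$ and $\beta w$. If $w=vw'$, then $\beta w=uw'+v\,\beta w'$. So, as $w$ runs over the words beginning with $v$, the elements $w$ and $\beta w$ form a basis of $\tilde H_*(X^{\wedge k})$. The corresponding maps $\iota_w$ therefore give a mod $p^r$ homology isomorphism
$$
\bigvee_{w_1=v}P^{|w|}\longrightarrow X^{\wedge k}.
$$
It is a homotopy equivalence, since both spaces are simply connected and their reduced integral homology groups are finite $p$-groups. Hence it is enough to lift each $f\circ\iota_w$.

By the definition of the bracket, $S_k\circ\iota_w=\phi([w_1,\ldots,w_k])$. By coassociativity and cocommutativity, a permutation of the smash factors carries $\iota_w$ to $\pm\iota_{\tilde w}$, where $\tilde w$ is the permuted word. As $f$ is a Lie map, it follows that $f\circ\iota_w=\phi(\ell)$ for some $\ell\in L$. Applying the Hurewicz map gives
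$$
\ell=h\phi(\ell)=f_*(w)\in I^3.
$$
So $f\circ\iota_w$ lifts by (\ref{weight3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $\theta_m=x_1\cdots x_m\colon X^{\times m}\to\Omega\Sigma X$. By Proposition~\ref{power}, the element
$$
p^{r+1}\circ\theta_m=(x_1\cdots x_m)^{p^{r+1}}\in K_m
$$
is negligible. It lifts by Lemmas~\ref{cohen} and~\ref{lift}. Hence $\partial\circ p^{r+1}\circ\theta_m\simeq\ast$ for every $m$.

By the James splitting \cite{James}, the map $\bigvee_m\Sigma X^{\times m}\to\Sigma\Omega\Sigma X$ given by the $\Sigma\theta_m$ has a right homotopy inverse. Taking adjoints, a map from $\Omega\Sigma X$ to a loop space is null homotopic if its composite with every $\theta_m$ is. Apply this to $s\circ\partial\circ p^{r+1}$, where $s\colon T^{2n+1}\{p^r\}\to\Omega\Sigma X$ is a right homotopy inverse of $\partial$. We obtain
\[
\partial\circ p^{r+1}\simeq\partial\circ(s\circ\partial\circ p^{r+1})\simeq\ast.\qedhere
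\]
\end{proof}

Since $\Omega\partial$ is an $H$-map with a right homotopy inverse, looping Theorem~\ref{thm4} recovers Neisendorfer's exponent \cite{N87} in the present range.

\begin{cor}
For $p>3$, $n>1$ and $r\geq1$, the $p^{r+1}$-th power map of $\Omega T^{2n+1}\{p^r\}$ is null homotopic.\hfill$\Box$
\end{cor}

\noindent\textbf{Note.} In the arXiv version of \cite{CMW}, the lifts are obtained from formula (4.8) there, which in our notation says that $L''=[[L,L],[L,L]]$ lies in $M$. That inclusion fails in bracket length $p^2$. The terms $j=1$ and $j=p^2-1$ of $\sigma_2$ are divisible by $p$, and the other terms lie in $L''$. So $\sigma_2\in L''+pL$, whereas $\sigma_2\notin M+pL$ by (a). The proof above uses the inclusion $L\cap I^3\subseteq M$ instead, and is not affected.

\end{document}
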